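\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Qpbreve}{\breve{\mathbb{Q}}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

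\title[Gauss points and special points]{Gauss points and the density of special points on local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe and Klevdal proved that special points are rigid Zariski dense in a local Shimura variety, or in its admissible locus, exactly when the datum is basic. We give a simpler proof. The deep input to their argument is the Gleason--Louren\c{c}o connectedness theorem, which rests on the \'etale cohomology of the stack of $G$-bundles. We prove the required connectedness directly: on a line through an admissible point, every Gauss point is admissible. This needs only the Harder--Narasimhan filtration of a single vector bundle and the Ax--Sen--Tate theorem. For the non-basic case, we observe that special points are fixed by the slope morphism.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

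Special points are dense in every complex Shimura variety, and Rapoport and Viehmann \cite[Remarks 4.22 and 5.5]{RV} predicted a local analog. Howe and Klevdal \cite[Theorem 5.2.1 and Corollary 5.2.3]{HK} determined exactly when this prediction holds. The purpose of this paper is to give a simpler proof of their result.

Fix a connected reductive group $G/\Qp$, a minuscule geometric conjugacy class of cocharacters $[\mu]$, and $b\in G(\Qpbreve)$ with $[b]\in B(G,[\mu^{-1}])$. Over $E=\Qpbreve([\mu])$ we have the flag variety $\Fl=\Fl_{[\mu^{-1}]}$, its $b$-admissible locus $\Fl^{\adm}$, and, for $K\leq G(\Qp)$ compact open, the local Shimura variety $\cM_K=\cM_{b,[\mu],K}$.

\begin{maintheorem}[Howe--Klevdal]\label{main.density}
For every $K$ and every non-archimedean extension $L/E$, the following conditions are equivalent.
\begin{enumerate}
\item The special points of $\Fl^{\adm}_L$ are rigid Zariski dense.
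\item The special points of $\cM_{K,L}$ are rigid Zariski dense.
\item The element $b$ is basic.
\end{enumerate}
\end{maintheorem}

\subsection{The basic case}
If $b$ is basic, an elliptic torus provides a special point, and the $G_b(\Qp)$-orbit of that point is Zariski dense in the surrounding connected component. The difficulty is to exclude other components. In \cite{HK} this is done by quoting the following case of the main theorem of \cite{GL}.

\begin{maintheorem}[Gleason--Louren\c{c}o]\label{main.connected}
For every algebraically closed non-archimedean extension $C/E$, the space $\Fl^{\adm}_C$ is connected.
\end{maintheorem}

Already for basic $b$, where the result is credited to unpublished work of Hansen and Weinstein, the proof in \cite{GL} uses the cohomological smoothness of the Beauville--Laszlo map to $\mathrm{Bun}_G$, the $\ell$-cohomological dimensions of the Newton strata, and a cohomological criterion for connectedness. We instead prove Theorem~\ref{main.connected}, for all $b$, by joining two admissible points along a line. If a Gauss point of the line were not admissible, then its Harder--Narasimhan filtration would give a Galois-stable line bundle of positive degree. Galois invariance forces the position of this line bundle at $\infty$ to be constant along the line. It therefore also destabilizes the admissible point from which we started.

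\subsection{The non-basic case}
The argument of \cite{HK} sorts the special points into finitely many orbits, using the finiteness of conjugacy classes of maximal tori, and then puts each orbit inside a closed special subvariety of smaller dimension. We replace these steps by one observation: all special points lie in the fixed locus of the slope morphism $\nu_b$. This is an algebraic subvariety of $\Fl$, and it is a proper one unless $b$ is basic.

\subsection{Relation with earlier work}
The idea of using Berkovich paths is due to Hartl. He proved connectedness in equal characteristic \cite{Har11}, and gave a path argument in mixed characteristic that is conditional on a conjecture about admissibility \cite[Proposition 10.1]{Har13}. Our contribution is Proposition~\ref{prop.gauss}, which produces admissible paths unconditionally. Its use of the Galois invariance of the Harder--Narasimhan filtration is modeled on the proof that weak admissibility implies admissibility in \cite[\S10.5]{FF}, and its last step is the familiar passage to Dwork's generic disk. Lemma~\ref{lem.invariants} is an elementary instance of the principle behind Faltings's extension and the $p$-adic Poincar\'e lemma (cf.\ \cite[\S6]{Sch}). The construction of one special point and the orbit argument are those of \cite{HK}, the former going back to \cite[Proposition 1.25]{RZ}; we include both proofs. Note that \cite{GL} also treats non-minuscule $[\mu]$, which Theorem~\ref{main.density} does not require and which we do not consider.

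\subsection{Outline}
Section~\ref{s.prelim} recalls the construction of the spaces involved. We prove Theorem~\ref{main.connected} in Section~\ref{s.gauss} and Theorem~\ref{main.density} in Section~\ref{s.special}.

\section{Preliminaries}\label{s.prelim}

This section collects the standard facts that we take from the literature.

\subsection{Notation}
Fix an algebraic closure $\overline{E}\supseteq\Qpbar$ of $E$. The letter $C$ always denotes a complete algebraically closed non-archimedean field containing $\overline{E}$. Write $B^+(C)\subseteq B(C)$ for Fontaine's rings $B^+_{\mathrm{dR}}\subseteq B_{\mathrm{dR}}$ over $C$. Then $B^+(C)$ is an $\overline{E}$-algebra and a complete discrete valuation ring, with residue map $\theta\colon B^+(C)\to C$. Fix a compatible system $\varepsilon=(1,\zeta_p,\dots)$ of primitive $p$-power roots of unity. For every $C$, the element $\varpi=[\varepsilon]-1$ is a uniformizer of $B^+(C)$.

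The Fargues--Fontaine curve $\FF_C$ is functorial in $C$ and has a point $\infty$ with completed local ring $B^+(C)$. Each vector bundle on it has a unique Harder--Narasimhan filtration, and trivial bundles are semistable of slope zero \cite{FF}.

We will use the Ax--Sen--Tate theorem \cite{Ax}: if $F/\Qp$ is a complete non-archimedean field and $H\leq\Gal(\overline F/F)$ is closed, then the $H$-invariants in the completion of $\overline F$ are the closure of $\overline{F}{}^{H}$.

\subsection{The admissible locus}
A cocharacter $\lambda\in[\mu^{-1}]$ over $\Qpbar$ defines a point $x_\lambda\in\Fl(\overline E)$. Since $[\mu]$ is minuscule, the rules
\begin{equation}\label{eq.lattice}
\cL_{x_\lambda}(V)=\lambda(\varpi)^{-1}\bigl(V\otimes B^+(C)\bigr),\qquad
\cL_{\theta(g)x}(V)=g\,\cL_x(V)\quad\bigl(g\in G(B^+(C))\bigr)
\end{equation}
attach a lattice $\cL_x(V)\subseteq V\otimes B(C)$ to each $x\in\Fl(C)$ and $V\in\Rep G$ \cite[Proposition 19.4.2]{SW}. Let $\cE_b(V)$ be the bundle on $\FF_C$ given by the isocrystal $(V_{\Qpbreve},b\sigma)$, and let $\cE_x(V)$ be its modification at $\infty$ by $\cL_x(V)$. The resulting $G$-bundle $\cE_x$ is functorial in $(C,x)$, and $x$ is \emph{admissible} if $\cE_x$ is trivial. We need three foundational properties.

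\begin{enumerate}
\item[(P1)] Every $\cE_x(V)$ has degree zero, and $x$ is admissible if and only if every $\cE_x(V)$ is semistable. Indeed, the Kottwitz invariant of $\cE_x$ vanishes because $[b]\in B(G,[\mu^{-1}])$ \cite[\S3]{CFS}, and a $G$-bundle is determined by its Kottwitz invariant and Newton point (\cite[Th\'eor\`eme 5.1]{Far} and \cite[4.13]{Kot97}).

\item[(P2)] There is a non-empty open subset $\Fl^{\adm}$ of the Berkovich space of $\Fl$ whose $C$-points, for every $C$, are the admissible points (\cite[Proposition 3.2]{CFS} and \cite[Proposition 24.1.2]{SW}). In particular, admissibility is unaffected by extension of scalars. We use Berkovich spaces from now on; they have the same connected components and Zariski closed subsets as the associated rigid spaces.

\item[(P3)] The period map $\pi\colon\cM_K\to\Fl^{\adm}$ is a surjective \'etale covering in the sense of \cite{dJ}: locally on the base, it is a disjoint union of finite \'etale maps. Hence every connected component of $\cM_{K,C}$ has open and closed image in $\Fl^{\adm}_C$.
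\end{enumerate}

To see (P3), recall that $\cM_K$ is the quotient by $K$ of a $G(\Qp)$-torsor over $\Fl^{\adm}$ \cite[\S24.1]{SW}. The Galois group of a point acts on the fiber through some compact open $K'\leq G(\Qp)$. So $\cM_{K'}$ has a section near that point, and there $\cM_K$ decomposes according to the finite $K'$-orbits on $G(\Qp)/K$.

\section{Gauss points and connectedness}\label{s.gauss}

In this section we prove Theorem~\ref{main.connected}. Let $s$ be the coordinate on $\mathbb{A}^1_C$. For $a\in C$ and $r\geq0$, let $\eta_{a,r}$ be the Gauss point of the disk $|s-a|\leq r$. It is characterized by $|s-c|=\max(r,|a-c|)$ for all $c\in C$. The map $r\mapsto\eta_{a,r}$ is continuous, and $\eta_{a,0}=a$.

\subsection{Invariant periods are constant}

\begin{lemma}\label{lem.invariants}
Suppose $r>0$ and $r\notin|C^\times|$. Let $F$ be the completed residue field of $\eta_{a,r}$, let $C'$ be the completion of $\overline F$, and let $\Gamma=\Gal(\overline F/F)$. Then $B(C')^\Gamma=B(C)$.
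\end{lemma}

\begin{proof}
We may assume $a=0$. Choose $s^\flat=(s,s^{1/p},\dots)\in C'^\flat$, and let $F_\infty$ be the closure of $F(s^{1/p^\infty})$ in $C'$. Since $|C^\times|$ is divisible, non-zero monomials $cs^k$ with distinct exponents $k\in\ZZ[1/p]$ have distinct absolute values. So each element of $F_\infty$ is uniquely a convergent series $\sum_{k\in\ZZ[1/p]}c_ks^k$ with $c_k\in C$, and $F$ consists of the series supported on $\ZZ$. In particular $[F(s^{1/p^n}):F]=p^n$, so some $\gamma\in\Gamma$ satisfies $\gamma s^\flat=\varepsilon s^\flat$. It multiplies each $s^k$ by a root of unity, which is $1$ if $k\in\ZZ$. Thus
\begin{equation}\label{eq.no-integer}
\text{elements of $(\gamma-1)F_\infty$ have no terms with integer exponent.}
\end{equation}

It suffices to prove that $\theta(z)\in C$ for each $z\in B^+(C')^\Gamma$. For then we can subtract a lift of $\theta(z)$ to $B^+(C)$, divide by $\varpi$, and repeat, which gives $z\in B^+(C)$ by completeness.

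By Ax--Sen--Tate, $\theta(z)=\sum_{k\in\ZZ}c_ks^k\in F$. Multiplying $z$ by a power of $p$, we may assume $|\theta(z)|\leq1$. Choose $c_k^\flat=(c_k,c_k^{1/p},\dots)\in C^\flat$. The series
\[
z'=\sum_{k\in\ZZ}\bigl[c_k^\flat(s^\flat)^k\bigr]
\]
converges in the weak topology of $W(\mathcal{O}_{C'^\flat})$, and $z=z'+\varpi w$ for some $w\in B^+(C')$. The stabilizer of $s^\flat$ in $\Gamma$ fixes $z$ and $z'$, hence also $w$. So $\theta(w)\in F_\infty$, again by Ax--Sen--Tate. Now $\gamma$ multiplies the $k$-th term of $z'$ by $[\varepsilon]^k$, and $([\varepsilon]^k-1)/\varpi$ is an element of $W(\mathcal{O}_{C^\flat})$ whose image under $\theta$ is $k$. Therefore
\[
0=\theta\Bigl(\frac{\gamma z-z}{\varpi}\Bigr)=\sum_{k\in\ZZ}kc_ks^k+(\gamma-1)\theta(w).
\]
By \eqref{eq.no-integer}, $c_k=0$ for all $k\neq0$.
\end{proof}

\subsection{Lines through an admissible point}
Fix $\lambda\in[\mu^{-1}]$. Let $U/\Qpbar$ be the unipotent radical of a parabolic opposite to the stabilizer of $x_\lambda$, and let $\mathfrak u=\Lie U$. The big cell $Ux_\lambda$ is open and dense in $\Fl_C$.

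\begin{proposition}\label{prop.gauss}
Let $x\in\Fl^{\adm}(C)$ and $X\in\mathfrak u_C$, and define $f\colon\mathbb A^1_C\to\Fl_C$ by $f(s)=\exp(sX)x$. Then $f(\eta_{a,r})\in\Fl^{\adm}_C$ for all $a\in C$ and $r>0$.
\end{proposition}

\begin{proof}
Assume first that $r\notin|C^\times|$, and take $C'$ and $\Gamma$ as in Lemma~\ref{lem.invariants}. We must show that the $\Gamma$-fixed point $y=\exp(sX)x\in\Fl(C')$ is admissible. If it is not, then by (P1) some $\cE_y(W)$ has degree zero and is not semistable. Let $d$ be the rank of its maximal destabilizing subbundle, let $\cN$ be the determinant of that subbundle, and put $V=\bigwedge^dW$. Then $\cN\subseteq\cE_y(V)$ is a line bundle of positive degree.

The group $\Gamma$ acts compatibly on $\FF_{C'}$ and $\cE_y$. By uniqueness of the Harder--Narasimhan filtration, it preserves the line in $V\otimes B(C')$ spanned by the completed stalk $\widehat{\cN}_\infty$. Choose a generator of this line with one coordinate equal to $1$ in a $\Qp$-basis of $V$. It is fixed by $\Gamma$, so it lies in $V\otimes B(C)$ by Lemma~\ref{lem.invariants}. Multiplying it by a power of $\varpi$, we obtain
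\[
v\in V\otimes B(C)\quad\text{with}\quad B^+(C')\,v=\widehat{\cN}_\infty\subseteq\cL_y(V).
\]

We claim that $v$ lies in the $B^+(C)$-lattice $\cL=\cL_x(V)$. Lift $X$ to $\tilde X\in\mathfrak u\otimes_{\Qpbar} B^+(C)$ and $s$ to $\tilde s\in B^+(C')$. Put $v_j=(-\tilde X)^jv/j!\in V\otimes B(C)$, which is zero for large $j$. By \eqref{eq.lattice},
\[
\sum_j\tilde s^{\,j}v_j=\exp(-\tilde s\tilde X)\,v\in\cL\otimes_{B^+(C)}B^+(C').
\]
Let $m\geq0$ be minimal such that $\varpi^mv_j\in\cL$ for all $j$. If $m>0$, then multiplying by $\varpi^m$ and reducing modulo $\varpi$ gives a relation $\sum_j s^j\bar v_j=0$ in $(\cL/\varpi\cL)\otimes_CC'$, with $\bar v_j\in\cL/\varpi\cL$ not all zero. This is impossible because $s$ is transcendental over $C$. So $m=0$, and $v=v_0\in\cL$ as claimed.

The bundles $\cE_y(V)$ and $\cE_x(V)_{C'}$ agree away from $\infty$. By the claim, the inclusion of $\cN$ into $\cE_x(V)_{C'}$ away from $\infty$ extends across $\infty$. But $\cE_x(V)_{C'}$ is trivial and $\deg\cN>0$, a contradiction.

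We now reduce an arbitrary $r>0$ to this case. The data $x,X,a$ are defined over the completed algebraic closure of a finitely generated extension of $E$, and Gauss norms restrict to Gauss norms. By (P2), we may therefore assume that $|C^\times|$ is countable. Let $C_1$ be a completed algebraic closure of the residue field of $\eta_{a,r}$, and let $a_1\in C_1$ be the value of $s$. The group $|C_1^\times|$ is again countable, so it omits some $\rho\in(0,r)$. For all $c\in C$ we have $|a_1-c|\geq r>\rho$, so $\eta_{a_1,\rho}\in\mathbb A^1_{C_1}$ lies over $\eta_{a,r}$. The first case, applied over $C_1$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.connected}]
Each connected component of $\Fl^{\adm}_C$ is open in $\Fl_C$, so it contains a $C$-point of the big cell. Given two such points $x$ and $x'$, write $x'=\exp(X)x$ with $X\in\mathfrak u_C$, and define $f$ as above. The paths $r\mapsto f(\eta_{0,r})$ and $r\mapsto f(\eta_{1,r})$, for $0\leq r\leq1$, start at $x$ and $x'$. They stay in $\Fl^{\adm}_C$ by Proposition~\ref{prop.gauss}, and they meet because $\eta_{0,1}=\eta_{1,1}$.
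\end{proof}

\section{Special points}\label{s.special}

In this section we deduce Theorem~\ref{main.density}. A point is special when its motivic Galois group is a torus. We use the concrete form of this definition given in \cite[\S5.1]{HK}.

\subsection{Special points and the slope morphism}

\begin{definition}\label{def.special}
A point $x\in\Fl^{\adm}(C)$ is \emph{special} if
\[
x=gx_\lambda\quad\text{and}\quad b=g\,b_T\,\sigma(g)^{-1}
\]
for a $\Qp$-torus $T\leq G$, a cocharacter $\lambda\in X_*(T)$ lying in $[\mu^{-1}]$, an element $b_T\in T(\Qpbreve)$ with $[b_T]\in B(T,\lambda)$, and some $g\in G(\Qpbreve)$. A point of $\cM_K(C)$ is special if its image under $\pi$ is. The special points over $L$ are the images of the special $C$-points for $C\supseteq L$.
\end{definition}

The special points are visibly permuted by the $\sigma$-centralizer $G_b(\Qp)$ of $b$. Recall that $b$ is basic when its slope morphism $\nu_b\colon\mathbb D\to G_{\Qpbreve}$ is central.

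\begin{lemma}\label{lem.fixed}
Every special point of $\Fl^{\adm}(C)$ is fixed by $\nu_b$. If $\nu_b$ acts trivially on $\Fl$, then $b$ is basic.
\end{lemma}

\begin{proof}
In Definition~\ref{def.special}, $\nu_b=g\nu_{b_T}g^{-1}$ factors through $gTg^{-1}$, which fixes $gx_\lambda$.

For the second assertion, let $\nu$ and $\lambda$ be the dominant rational coweights of $G^{\mathrm{ad}}$ attached to $\nu_b$ and $[\mu^{-1}]$, and let $\lambda^\diamond$ be the Galois average of $\lambda$. Then $\nu$ is Galois invariant, and $\lambda^\diamond-\nu$ is a non-negative combination of positive coroots by the definition of $B(G,[\mu^{-1}])$ \cite[\S6.2]{Kot97}. Consider the inner product $(\xi,\xi')=\sum_\alpha\langle\alpha,\xi\rangle\langle\alpha,\xi'\rangle$, where $\alpha$ runs over the roots. It is Weyl and Galois invariant, so the dominance of $\nu$ gives
\[
(\nu,\nu)\leq(\nu,\lambda^\diamond)=(\nu,\lambda).
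\]
A geometric simple factor of $G^{\mathrm{ad}}$ acts faithfully on $\Fl$ if the corresponding component of $\lambda$ is non-zero. So if $\nu_b$ acts trivially, then $\nu$ and $\lambda$ are supported on disjoint sets of factors. Then $(\nu,\lambda)=0$, and hence $\nu=0$.
\end{proof}

\begin{example}
For $G=\mathrm{GL}_2$ and $b=\mathrm{diag}(p,1)$, the fixed points of $\nu_b$ on $\mathbb P^1$ are $0$ and $\infty$. Only $0$ lies in $\Fl^{\adm}=\mathbb A^1$. It is the period of the Serre--Tate canonical lift (cf.\ \cite[Example 5.2.4]{HK}).
\end{example}

\begin{lemma}\label{lem.exists}
If $b$ is basic, then $\Fl^{\adm}(C)$ contains a special point.
\end{lemma}

\begin{proof}
There is a maximal torus $T\leq G$ that is anisotropic modulo the center \cite[Theorem 6.21]{PR}. Pick $\lambda\in X_*(T)$ in $[\mu^{-1}]$, and let $[b_T]$ correspond to $\lambda$ under Kottwitz's isomorphism $B(T)\cong X_*(T)_{\Gal(\Qpbar/\Qp)}$ \cite[\S2]{Kot85}. The slope morphism of $b_T$ is defined over $\Qp$, so it is central in $G$. Thus $b_T$ and $b$ are basic with the same Kottwitz invariant, which means that $b=gb_T\sigma(g)^{-1}$ for some $g$ \cite[\S5]{Kot85}. The flag variety of $(T,\lambda)$ is a single point, which is admissible by (P2) applied to $T$. Hence $gx_\lambda$ is admissible and special.
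\end{proof}

\subsection{Density of special points}

\begin{proof}[Proof of Theorem~\ref{main.density}]
(2)$\Rightarrow$(1). This holds because $\pi$ is surjective and preserves special points.

(1)$\Rightarrow$(3). The fixed locus of $\nu_b$ is a closed algebraic subvariety of $\Fl$. By (1) and Lemma~\ref{lem.fixed}, its base change to $L$ contains the non-empty open subset $\Fl^{\adm}_L$. So it is all of $\Fl$, and $b$ is basic by the same lemma.

(3)$\Rightarrow$(2). Since $\cM_{K,C}\to\cM_{K,L}$ is surjective, we may assume $L=C$. Let $Z\subseteq\cM_{K,C}$ be a Zariski closed subset containing the special points, and let $Y$ be a connected component of $\cM_{K,C}$. By (P3) and Theorem~\ref{main.connected}, $\pi(Y)=\Fl^{\adm}_C$. So, by Lemma~\ref{lem.exists}, some $y\in Y(C)$ lies over a special point $x$. The \'etale map $\pi$ identifies a neighborhood of $y$ in $Y$ with a neighborhood of $x$.

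Let $X_1,\dots,X_n$ be a $\Qp$-basis of $\Lie G_b$. As $b$ is basic, it is also a $C$-basis of $\Lie G_C$. After multiplying the $X_i$ by a large power of $p$, the formula
\[
(s_1,\dots,s_n)\mapsto\exp(s_1X_1+\dots+s_nX_n)\,x
\]
defines a map from the closed unit polydisk to that neighborhood of $x$, and the exponential lies in $G_b(\Qp)$ when all $s_i\in\ZZ_p$. The lift $q$ of this map to $Y$ thus sends $\ZZ_p^n$ into $Z$. A convergent power series vanishing on $\ZZ_p^n$ is zero, so the whole image of $q$ lies in $Z$. Since $G$ acts transitively on $\Fl$, the map $q$ is a submersion at the origin, and so $Z$ contains a neighborhood of $y$. As $Y$ is smooth and connected, the identity principle \cite[Lemma 2.1.4]{Con} gives $Y\subseteq Z$.
\end{proof}

\end{document}
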